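\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Kippenhahn's theorem and its converse for the quaternionic numerical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numerical range of a complex matrix is determined by a ternary form, its Kippenhahn polynomial, and the forms that occur are exactly the hyperbolic ones. The numerical range of a quaternionic matrix need not be convex. Although it has been studied since 1951, it has been determined only for special classes of matrices.

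We determine it for every quaternionic matrix, and we determine its closure for every right linear operator on a quaternionic Hilbert space. Its part in the upper complex half-plane, the upper bild, is bounded from above by the largest and from below by the second largest eigenvalue of a Hermitian pencil.

We also solve the inverse problem. A real form $F(t,x,y)$ of degree $2n$ with $F(1,0,0)=1$ is the Kippenhahn polynomial of a quaternionic $n\times n$ matrix if and only if it is hyperbolic and $F(t,x,iy)$ is nonnegative on $\R^3$. From this we obtain a necessary and sufficient condition, expressed through supporting lines, for a convex set to be the upper bild of a quaternionic matrix.
\end{abstract}

\section{Introduction}

Kippenhahn's paper \cite{Kip} of 1951 treats the numerical range $W(T)=\{v^*Tv:\|v\|=1\}$ both for complex and for quaternionic matrices. It gave rise to two basic problems: to find $W(T)$ for a given matrix, and to decide which sets are numerical ranges. Both have been solved over the complex numbers. Over the quaternions they have, as far as we know, remained open.

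Let us first recall the complex answers. If $T=H+iK$ with Hermitian matrices $H$ and $K$, then $W(T)$ is convex and its support function is the largest root in $t$ of the Kippenhahn polynomial $\det(tI-xH-yK)$. This form is hyperbolic, that is, its roots in $t$ are real whenever $x$ and $y$ are real. Conversely, every hyperbolic ternary form is such a determinant by the theorem of Helton and Vinnikov \cite{HV}, which settled the Lax conjecture \cite{LPR}. Helton and Spitkovsky \cite{HS} used this to characterize the numerical ranges of complex matrices.

For a quaternionic matrix, $W(T)$ is an axially symmetric subset of $\HH$. It is therefore determined by the \emph{upper bild} $B^+(T)=W(T)\cap\C^+$, where $\C^+$ is the closed upper complex half-plane. Convexity of $W(T)$ fails already for $T=(i)$, whose numerical range is a sphere. It is natural to pass to the complex adjoint $\chi(T)$, the complex $2n\times2n$ matrix that represents $T$. Its numerical range, however, is only the projection of $W(T)$ onto $\C$. This observation is due to Au-Yeung, see \cite[Section~2]{CDMbridge} and \cite{Kumar}. The projection loses the part of the boundary of $B^+(T)$ that faces the real axis.

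A good deal is known nevertheless. Au-Yeung \cite{AY} characterized the convexity of $W(T)$, and So, Thompson and Zhang \cite{STZ} determined the upper bild of a normal matrix. So and Thompson \cite{ST} proved that $B^+(T)$ is always convex; see \cite{Car} for a recent proof. Thompson \cite{Tho} showed that it need not be the numerical range of a complex matrix. Carvalho, Diogo and Mendes treated classes of nilpotent matrices \cite{CDMnil}, and matrices and operators with complex entries \cite{CDMcomplex,CDMS}. In the latter case they expressed the upper bild through the complex numerical range and the two extreme real points of $W(T)$.

We solve the first problem without any assumption on $T$. Write $\chi(T)=H+iK$ and let $\lambda_1(x,y)\geq\lambda_2(x,y)$ be the two largest eigenvalues of $xH+yK$. We show in Theorem~\ref{Bild} that $\xi+i\eta\in\C^+$ belongs to $B^+(T)$ if and only if
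\[
x\xi+y\eta\leq\lambda_1(x,y)\quad\text{and}\quad x\xi-y\eta\leq\lambda_2(x,y)\qquad\text{for all }x\in\R,\ y\geq0.
\]
In particular, the form $F_T(t,x,y)=\det(tI-xH-yK)$ determines $W(T)$, and for $n\geq2$ the largest real point of $W(T)$ is $\inf_{s\geq0}\lambda_2(1,s)$. The description extends to the closure of the upper bild of any bounded or unbounded operator. The idea of minimizing a second eigenvalue and reading off an extremal vector at the minimum has a precedent in the formula for the real stability radius \cite{Qiu}. Half-planes defined by lower eigenvalues also describe the higher rank numerical ranges \cite{LS}.

For the second problem, hyperbolicity is no longer the only restriction. We prove in Theorem~\ref{Real} that a hyperbolic form $F$ of degree $2n$ equals $F_T$ for some quaternionic $n\times n$ matrix if and only if
\[
F(t,x,iy)\geq0\qquad\text{for all }t,x,y\in\R.
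\]
We follow the scheme of Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW}, who obtain complex Hermitian representations by conjugating a companion matrix with a spectral factor; compare also \cite{Han}. The companion matrix is twice too large for our purpose. We replace it by a quaternionic matrix of the correct size, which we construct from a theorem of Witt on curves without real points. We then symmetrize this matrix by means of its spectral projections and show that spectral factorization preserves the quaternionic structure.

Finally, we combine the two theorems. To a convex set in $\C^+$ with algebraic support function we attach a form that depends only on its supporting lines. Theorem~\ref{Shape} decides from this form whether the set is the upper bild of a matrix, and it gives the smallest possible size of the matrix up to an error of at most $2$. We end with two examples. The first is an upper bild of a $2\times2$ matrix that belongs to no matrix with complex entries. The second is a convex set that passes every test except nonnegativity and is the upper bild of no matrix at all.

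\section{Preliminary results}

We denote the quaternions by $\HH$ and their usual basis by $1,i,j,ij$. We identify $\C$ with $\R+\R i$ and set $\C^+:=\{\xi+i\eta:\xi\in\R,\ \eta\geq0\}$. For $q\in\HH$, the set $\{\bar aqa:|a|=1\}$ meets $\C^+$ in the single point $\Re q+i|\Im q|$.

\subsection{The numerical range and the complex adjoint}

We regard $\HH^n$ as a right vector space of columns with the scalar product $u^*v$.

\begin{definition}
The \emph{numerical range} and the \emph{upper bild} of $T\in M_n(\HH)$ are
\[
W(T):=\{v^*Tv: v\in\HH^n,\ \|v\|=1\}\qquad\text{and}\qquad B^+(T):=W(T)\cap\C^+.
\]
For a unit vector $v$ we set $\xi(v):=\Re(v^*Tv)$ and $\eta(v):=|\Im(v^*Tv)|$.
\end{definition}

Since $(va)^*T(va)=\bar a(v^*Tv)a$, we have $B^+(T)=\{\xi(v)+i\eta(v):\|v\|=1\}$, and this compact set determines $W(T)$.

\begin{theorem}[So and Thompson \cite{ST}]\label{Convex}
The upper bild of every quaternionic matrix is convex.
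\end{theorem}

Right multiplication by complex numbers turns $\HH^n$ into a complex vector space, which we identify with $\C^{2n}$ through $v=v_1+jv_2\mapsto(v_1,v_2)$. Let $(u,v)$ be the standard scalar product of $\C^{2n}$, linear in the second argument. The map $Jv:=vj$ is antiunitary, it satisfies $J^2=-I$, and
\begin{equation}\label{SP}
u^*v=(u,v)+j\,(Ju,v).
\end{equation}
In particular, $Jv$ is orthogonal to $v$. A matrix $T=T_1+jT_2$ with $T_1,T_2\in M_n(\C)$ acts on $\C^{2n}$ as its \emph{complex adjoint}
\[
\chi(T):=\begin{pmatrix}T_1&-\overline{T_2}\\ T_2&\overline{T_1}\end{pmatrix}.
\]
The following facts are standard, see \cite{Zha}.

\begin{lemma}\label{Chi}
The map $\chi$ is an isomorphism of real $*$-algebras from $M_n(\HH)$ onto the algebra of complex matrices that commute with $J$. Moreover, $\det\chi(T)\geq0$ for every $T\in M_n(\HH)$.
\end{lemma}

\begin{definition}
Write $\chi(T)=H+iK$ with Hermitian $H$ and $K$, and set $L(x,y):=xH+yK$. The \emph{Kippenhahn polynomial} of $T$ is
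\[
F_T(t,x,y):=\det\bigl(tI-L(x,y)\bigr).
\]
For $x,y\in\R$ we denote the eigenvalues of $L(x,y)$, repeated according to multiplicity, by $\lambda_1(x,y)\geq\dots\geq\lambda_{2n}(x,y)$.
\end{definition}

The matrices $H=\chi(T+T^*)/2$ and $iK=\chi(T-T^*)/2$ commute with $J$. Hence $JK=-KJ$ and $JL(x,y)=L(x,-y)J$. It follows that the eigenspaces of $L(x,0)$ are invariant under $J$ and that
\begin{equation}\label{Sym}
\lambda_k(x,-y)=\lambda_k(x,y),\qquad \lambda_1(x,0)=\lambda_2(x,0).
\end{equation}

We need two properties of Hermitian matrices. The first is Cauchy's interlacing theorem: the $k$-th largest eigenvalue of a compression does not exceed the $k$-th largest eigenvalue of the matrix. The second is the first-order perturbation formula \cite[Chapter~II, \S5]{Kato}.

\begin{lemma}\label{Pert}
Let $L$ and $K$ be Hermitian and let $\mu$ be an eigenvalue of $L$ with eigenspace $N$. If $k_1,\dots,k_m$ are the eigenvalues of the compression of $K$ to $N$, then the eigenvalues of $L+\varepsilon K$ near $\mu$ are $\mu+\varepsilon k_l+o(\varepsilon)$, $l=1,\dots,m$, as $\varepsilon\to0$ in $\R$.
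\end{lemma}

\subsection{Real forms and matrix polynomials}

\begin{definition}
A \emph{form} is a homogeneous polynomial $F\in\R[t,x,y]$. We call it
\begin{enumerate}[(i)]
\item \emph{monic} if $F(1,0,0)=1$,
\item \emph{hyperbolic} if it is monic and $F(\cdot,x,y)$ has only real roots for all $x,y\in\R$,
\item \emph{admissible} if it is hyperbolic and $F(t,x,iy)\geq0$ for all $t,x,y\in\R$.
\end{enumerate}
\end{definition}

Factors of monic forms are always taken monic, and irreducibility refers to the field $\R$ unless stated otherwise. Every factor of a hyperbolic form is hyperbolic. An admissible form has even degree, and it is even in $y$ because $F(t,x,iy)$ is real.

\begin{lemma}\label{Odd}
Let $G$ be a monic form that is nonnegative on $\R^3$ and let $q$ be an irreducible factor of $G$ of odd multiplicity. Then $q(t,1,z)$ has only finitely many zeros $(t,z)\in\R^2$, and $q\geq0$ on $\R^3$.
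\end{lemma}
\begin{proof}
Write $G=G_0G_1^2$ with $G_0$ squarefree. Then $q$ divides $G_0$, and $G_0\geq0$ by continuity. Every real root of $G_0(\cdot,1,z)$ is therefore a multiple root. The discriminant of this polynomial is a nonzero polynomial in $z$, so real roots occur for only finitely many $z\in\R$. This proves the first assertion. The complement of a finite subset of $\R^2$ is connected and $q$ is monic, so $q(t,1,z)\geq0$ on $\R^2$. In particular $q$ has even degree, and the second assertion follows by homogeneity and continuity.
\end{proof}

\begin{theorem}[Witt \cite{Witt}; see also {\cite[Chapter~XI]{Lam}}]\label{WittThm}
If $q\in\R[t,z]$ is irreducible and has only finitely many zeros in $\R^2$, then $-1$ is a sum of two squares in the field of fractions of $\R[t,z]/(q)$.
\end{theorem}

For a rational function $X$ with values in $M_N(\C)$ we set $X^\sharp(z):=X(-\bar z)^*$. Then $X^\sharp$ is rational, $(XY)^\sharp=Y^\sharp X^\sharp$, and $X^\sharp(z)=X(z)^*$ on the imaginary axis.

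\begin{theorem}[Spectral factorization \cite{Youla}, {\cite[Chapter~6]{RR}}]\label{SF}
Let $A$ be a polynomial with coefficients in $M_N(\C)$ such that $A(z)$ is positive semidefinite for $z\in i\R$ and $\det A\not\equiv0$. Then $A=Q^\sharp Q$ for a polynomial $Q$ with coefficients in $M_N(\C)$ such that $Q(z)$ is invertible for $\Re z>0$.
\end{theorem}

\section{The upper bild of a matrix and of an operator}

The \emph{support function} of a nonempty set $\Omega\subset\C$ is
\[
h_\Omega(x,y):=\sup\{x\xi+y\eta:\xi+i\eta\in\Omega\},\qquad x,y\in\R.
\]
It determines the closed convex hull of $\Omega$, and it is nondecreasing in $y$ if $\Omega\subset\C^+$. We write $h_T$ for the support function of $B^+(T)$.

\subsection{Matrices}

Throughout this subsection, $T\in M_n(\HH)$.

\begin{lemma}\label{Line}
Let $v$ be a unit vector. Then
\begin{equation}\label{XiEta}
\xi(v)=(v,Hv),\qquad\eta(v)^2=(v,Kv)^2+|(Jv,Kv)|^2,
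\end{equation}
and for all $x\in\R$ and $s\geq0$ we have
\begin{equation}\label{Inter}
x\xi(v)+s\eta(v)\leq\lambda_1(x,s),\qquad x\xi(v)-s\eta(v)\leq\lambda_2(x,s).
\end{equation}
If $v$ is an eigenvector of $L(x,s)$ with $s\neq0$, then $\eta(v)=|(v,Kv)|$.
\end{lemma}
\begin{proof}
Since $v^*(T+T^*)v$ is real, \eqref{SP} gives $(Jv,Hv)=0$. Hence
\[
v^*Tv=(v,Hv)+i\,(v,Kv)+ji\,(Jv,Kv),
\]
which proves \eqref{XiEta}. The vectors $v$ and $Jv$ are orthonormal, and we have $(Jv,HJv)=(v,Hv)$ and $(Jv,KJv)=-(v,Kv)$. The compression of $H$ to their span is thus $\xi(v)I$, and the compression of $K$ has the eigenvalues $\pm\eta(v)$. The compression of $L(x,s)$ therefore has the eigenvalues $x\xi(v)\pm s\eta(v)$, and \eqref{Inter} follows by interlacing. Finally, if $L(x,s)v=\mu v$, then
\[
s\,(Jv,Kv)=(Jv,L(x,s)v)=\mu\,(Jv,v)=0.
\]
For $s\neq0$, the last assertion now follows from \eqref{XiEta}.
\end{proof}

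\begin{lemma}\label{Null}
Let $N\neq\{0\}$ be a $J$-invariant complex subspace of $\C^{2n}$ and let $k_1\geq k_2\geq\dots$ be the eigenvalues of the compression $K_N$ of $K$ to $N$. If $k_2\geq0$, then $N$ contains a unit vector $v$ with $\eta(v)=0$.
\end{lemma}
\begin{proof}
By \eqref{XiEta}, we need a nonzero $v\in N$ such that $K_Nv$ is orthogonal to $v$ and to $Jv$. If $k_2=0$, we take $v\in\ker K_N$. If $k_2>0$, let $e_1,e_2$ be orthonormal eigenvectors for $k_1,k_2$. Since $K_N$ anticommutes with $J$, the vectors $Je_1,Je_2$ are eigenvectors for $-k_1,-k_2$, and all four vectors are orthonormal. For $v:=\sqrt{k_2}\,e_1+\sqrt{k_1}\,Je_2$ we have
\[
K_Nv=\sqrt{k_1k_2}\,\bigl(\sqrt{k_1}\,e_1-\sqrt{k_2}\,Je_2\bigr),\qquad Jv=\sqrt{k_2}\,Je_1-\sqrt{k_1}\,e_2,
\]
so $v$ has the required property.
\end{proof}

\begin{theorem}\label{Bild}
Let $T\in M_n(\HH)$. For all $x\in\R$ and $y\geq0$ we have
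\begin{equation}\label{Supp}
h_T(x,y)=\lambda_1(x,y)\qquad\text{and}\qquad h_T(x,-y)=\min_{0\leq s\leq y}\lambda_2(x,s).
\end{equation}
Consequently, $B^+(T)$ consists of those $\xi+i\eta\in\C^+$ that satisfy
\begin{equation}\label{Ineq}
x\xi+y\eta\leq\lambda_1(x,y)\quad\text{and}\quad x\xi-y\eta\leq\lambda_2(x,y)\qquad\text{for all }x\in\R,\ y\geq0.
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{Inter} we have $h_T(x,y)\leq\lambda_1(x,y)$. If $v$ is a unit eigenvector for $\lambda_1(x,y)$, then
\[
\lambda_1(x,y)=x\xi(v)+y(v,Kv)\leq x\xi(v)+y\eta(v).
\]
This proves the first formula. By \eqref{Sym}, it also proves the second one for $y=0$.

Let now $y>0$. Choose a point $s_0\in[0,y]$ at which the continuous function $\lambda_2(x,\cdot)$ attains its minimum $\mu$ on this interval. For every unit vector $v$, the estimate \eqref{Inter} gives
\[
x\xi(v)-y\eta(v)\leq x\xi(v)-s_0\eta(v)\leq\mu.
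\]
It remains to find a unit vector with $x\xi(v)-y\eta(v)=\mu$.

Let $N$ be the eigenspace of $L(x,s_0)$ for $\mu$ and let $k_1\geq\dots\geq k_m$ be the eigenvalues of the compression of $K$ to $N$. Set $r:=1$ if $\lambda_1(x,s_0)>\mu$ and $r:=2$ otherwise. Then $m\geq r$, and for $s$ near $s_0$ the number $\lambda_2(x,s)$ is the $r$-th largest of the $m$ eigenvalues near $\mu$. By Lemma~\ref{Pert}, as $\varepsilon\downarrow0$,
\[
\lambda_2(x,s_0+\varepsilon)=\mu+\varepsilon k_r+o(\varepsilon),\qquad
\lambda_2(x,s_0-\varepsilon)=\mu-\varepsilon k_{m+1-r}+o(\varepsilon).
\]
The minimality of $\mu$ therefore implies
\begin{equation}\label{Signs}
k_1\geq k_r\geq0\quad\text{if }s_0<y,\qquad k_m\leq k_{m+1-r}\leq0\quad\text{if }s_0>0.
\end{equation}
Every unit vector $v\in N$ satisfies $x\xi(v)+s_0(v,Kv)=\mu$. We distinguish three cases.
\begin{itemize}
\item If $0<s_0<y$, then \eqref{Signs} provides a unit vector $v\in N$ with $(v,Kv)=0$. Lemma~\ref{Line} gives $\eta(v)=0$, and $x\xi(v)=\mu$.
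\item If $s_0=y$, then \eqref{Signs} provides a unit vector $v\in N$ with $(v,Kv)\leq0$. Lemma~\ref{Line} gives $\eta(v)=-(v,Kv)$, so $x\xi(v)-y\eta(v)=\mu$.
\item If $s_0=0$, then $N$ is $J$-invariant and $r=2$ by \eqref{Sym}. Thus $k_2\geq0$, and Lemma~\ref{Null} provides a unit vector $v\in N$ with $\eta(v)=0$. Again $x\xi(v)=\mu$.
\end{itemize}
This proves \eqref{Supp}.

Every point of $B^+(T)$ satisfies \eqref{Ineq} by \eqref{Inter}. Conversely, let $\xi+i\eta\in\C^+$ satisfy \eqref{Ineq}. Then $x\xi-y\eta\leq x\xi-s\eta\leq\lambda_2(x,s)$ for $0\leq s\leq y$. By \eqref{Supp}, we thus have $x\xi+y\eta\leq h_T(x,y)$ for all $x,y\in\R$. Since $B^+(T)$ is compact and, by Theorem~\ref{Convex}, convex, it contains $\xi+i\eta$.
\end{proof}

\begin{corollary}\label{RealPts}
The numerical range of $T\in M_n(\HH)$ depends only on $F_T$. If $n\geq2$, then $W(T)\cap\R$ is the nonempty interval $[\xi_-,\xi_+]$ with
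\[
\xi_+=\inf_{s\geq0}\lambda_2(1,s),\qquad\xi_-=-\inf_{s\geq0}\lambda_2(-1,s).
\]
\end{corollary}
\begin{proof}
The first assertion is clear from \eqref{Ineq}. The spectrum of $K$ is symmetric about $0$, so $\lambda_2(0,1)\geq0$ if $n\geq2$. Lemma~\ref{Null} with $N=\C^{2n}$ shows that $W(T)\cap\R\neq\emptyset$. For $\eta=0$, the conditions \eqref{Ineq} reduce to $x\xi\leq\lambda_2(x,y)$. They hold for $x=0$, and by homogeneity it remains to consider $x=\pm1$.
\end{proof}

\begin{remark}
If $\lambda_k(x,y)$ is a simple eigenvalue with unit eigenvector $v$, then $y\neq0$ and the proof of Lemma~\ref{Line} shows that
\[
v^*Tv=(v,Hv)+i(v,Kv)=\partial_x\lambda_k(x,y)+i\,\partial_y\lambda_k(x,y).
\]
These are points of the curve dual to $F_T=0$, which is Kippenhahn's boundary generating curve of $\chi(T)$. They therefore belong to $W(T)$ itself and not only to its projection. The boundary of a complex numerical range involves only the branch $k=1$, whereas the upper bild also needs the branch $k=2$.
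\end{remark}

\subsection{Operators}

Let $V$ be a right quaternionic Hilbert space and let $T:\dom(T)\subset V\to V$ be right linear with $\dom(T)\neq\{0\}$. We define $W(T)$ and $B^+(T)$ as before, using unit vectors in $\dom(T)$. For a nonzero finite-dimensional right subspace $M\subset\dom(T)$, let $T_M$ be the compression of $T$ to $M$ and let $\lambda_k^M$ be the eigenvalues of its pencil. We set
\[
\lambda_k(x,y):=\sup_M\lambda_k^M(x,y)\in(-\infty,+\infty],\qquad k=1,2.
\]
These are the first two max-min values of the complex quadratic form $v\mapsto\Re\bigl((x-iy)(v,Tv)\bigr)$ on $\dom(T)$.

\begin{theorem}
The formulas \eqref{Supp} hold for $T$, and the closure of $B^+(T)$ consists of those $\xi+i\eta\in\C^+$ that satisfy \eqref{Ineq}.
\end{theorem}
\begin{proof}
The set $B^+(T)$ is the directed union of the convex sets $B^+(T_M)$. Hence it is convex and $h_T=\sup_Mh_{T_M}$. This gives the first formula in \eqref{Supp} and
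\[
c:=h_T(x,-y)=\sup_M\min_{0\leq s\leq y}\lambda_2^M(x,s)\leq\inf_{0\leq s\leq y}\lambda_2(x,s).
\]
If $c=+\infty$, the second formula follows. Otherwise the sets $\{s\in[0,y]:\lambda_2^M(x,s)\leq c\}$ are nonempty and compact, and by interlacing they decrease as $M$ increases. They therefore have a common point $s$, and $\lambda_2(x,s)\leq c$. This proves the second formula. The description of the closure follows as at the end of the proof of Theorem~\ref{Bild}.
\end{proof}

\section{The Kippenhahn polynomials of quaternionic matrices}

We now determine the forms $F_T$. Let $\HH[z]$ be the ring of quaternionic polynomials in a central variable. We identify $\sum_kC_kz^k\in M_n(\HH[z])$ with the complex matrix polynomial $\sum_k\chi(C_k)z^k$, and determinants always refer to the latter. We call a rational function $X$ with values in $M_{2n}(\C)$ \emph{quaternionic} if
\[
X(\bar z)J=JX(z).
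\]
This property is preserved by sums, products, inverses, the operation $\sharp$, and multiplication by real polynomials. By Lemma~\ref{Chi}, the quaternionic matrix polynomials are exactly the elements of $M_n(\HH[z])$.

The first step uses nonnegativity but not hyperbolicity.

\begin{lemma}\label{Comp}
Let $G$ be a monic form of degree $2n$ that is nonnegative on $\R^3$. Set $P(t,z):=G(t,1,z)$ and let $p$ be the product of the distinct irreducible factors of $P$, taken monic in $t$. Then there exists $C\in M_n(\HH[z])$ such that
\[
\det\bigl(tI-C(z)\bigr)=P(t,z)\qquad\text{and}\qquad p(C(z),z)=0.
\]
\end{lemma}
\begin{proof}
We construct $C$ as a direct sum. Let $q$ be an irreducible factor of $P$, of degree $d$ in $t$. Its companion matrix lies in $M_d(\R[z])\subset M_d(\HH[z])$. It is annihilated by $q$ and, as a complex matrix of size $2d$, has the characteristic polynomial $q^2$. It therefore suffices to find, for each factor $q$ of odd multiplicity, a matrix over $\HH[z]$ that is annihilated by $q$ and has the characteristic polynomial $q$.

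Let $q$ be such a factor and set $R:=\R[t,z]/(q)$. This integral domain is a free $\R[z]$-module of rank $d$. By Lemma~\ref{Odd} and Theorem~\ref{WittThm}, there are $a,b,c\in R$ with $a\neq0$ and $a^2+b^2+c^2=0$. The ring $\mathcal{R}:=R\otimes_\R\HH$ is a free right $\HH[z]$-module of rank $d$, and $\omega:=a+bi+cj\in\mathcal{R}$ satisfies $\omega\neq0$ and $\bar\omega\omega=0$. Consider the right ideal
\[
\Lambda:=\omega\mathcal{R}.
\]
By the division algorithm, $\HH[z]$ is a domain in which every right ideal is principal. Hence the submodule $\Lambda$ of $\mathcal{R}$ is free, of some rank $m$ with $1\leq m\leq d$.

We claim that $m<d$. Otherwise $\Lambda$ spans the $d$-dimensional right vector space $\mathcal{R}\otimes_{\R[z]}\R(z)$ over the skew field $\R(z)\otimes_\R\HH$. Left multiplication by $\bar\omega$ is right linear and vanishes on $\Lambda$, so it vanishes on the whole space. Applying it to $1$ gives $\bar\omega=0$, a contradiction.

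Since $t$ is central in $\mathcal{R}$, multiplication by $t$ is an endomorphism of $\Lambda$. Its matrix $C_q\in M_m(\HH[z])$ is annihilated by $q$. The polynomial $\det(tI-C_q(z))$ has degree $2m$ in $t$, and it has real coefficients by Lemma~\ref{Chi}. Each of its roots in an algebraic closure of $\R(z)$ is a root of $q$, and $q$ is irreducible over $\R(z)$ by Gauss's lemma. Hence this polynomial is a power of $q$. So $d$ divides $2m$, and $0<m<d$ forces $2m=d$. Thus $\det(tI-C_q(z))=q(t,z)$.
\end{proof}

The second step uses the reality of the roots.

\begin{lemma}\label{Symm}
In the situation of Lemma~\ref{Comp}, assume that $P(\cdot,z)$ has only real roots for $z\in i\R$. Then there exists $A\in M_n(\HH[z])$ such that $AC=C^\sharp A$ and such that $A(z)$ is positive definite for all but finitely many $z\in i\R$.
\end{lemma}
\begin{proof}
Let $t_1,\dots,t_d$ be the roots of $p(\cdot,z)$. The discriminant $\delta(z)=\prod_{k<l}(t_k-t_l)^2$ is a nonzero real polynomial. If $\delta(z)\neq0$, we set
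\[
\ell_k(u):=\prod_{l\neq k}\frac{u-t_l}{t_k-t_l}
\qquad\text{and write}\qquad
\delta(z)\sum_{k=1}^d\ell_k(u)\ell_k(w)=\sum_{a,b=0}^{d-1}c_{ab}(z)u^aw^b.
\]
Each $c_{ab}$ is a symmetric polynomial in $t_1,\dots,t_d$ with integer coefficients, so $c_{ab}\in\R[z]$. Therefore
\[
A:=\delta^\sharp\sum_{a,b=0}^{d-1}c_{ab}\,(C^\sharp)^aC^b
\]
belongs to $M_n(\HH[z])$.

Let $z\in i\R$ with $\delta(z)\neq0$. Since $C(z)$ is annihilated by a polynomial with simple roots, the matrices $E_k:=\ell_k(C(z))$ are its spectral projections and satisfy $\sum_kE_k=I$ and $E_kC(z)=t_kE_k$. The roots $t_k$ are real, so $\ell_k(C(z)^*)=E_k^*$. We obtain
\[
A(z)=|\delta(z)|^2\sum_{k=1}^dE_k^*E_k,\qquad A(z)C(z)=|\delta(z)|^2\sum_{k=1}^dt_kE_k^*E_k.
\]
The first matrix is positive definite and the second one is Hermitian. Hence the polynomial identity $AC=C^\sharp A$ holds at infinitely many points and in turn everywhere.
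\end{proof}

\begin{lemma}\label{QSF}
If the polynomial $A$ in Theorem~\ref{SF} is quaternionic, then $Q$ can be chosen quaternionic.
\end{lemma}
\begin{proof}
Let $Q$ be as in Theorem~\ref{SF} and set $\widetilde Q(z):=J^{-1}Q(\bar z)J$. This is a matrix polynomial that is invertible for $\Re z>0$, and
\[
\widetilde Q^\sharp(z)\widetilde Q(z)=J^{-1}A(\bar z)J=A(z).
\]
The rational function $U:=\widetilde QQ^{-1}$ thus satisfies $U^\sharp U=I$. Both $U$ and $U^{-1}$ are holomorphic for $\Re z>0$, so $U=(U^{-1})^\sharp$ is also holomorphic for $\Re z<0$. Its values on the imaginary axis are unitary, so it has no pole on this axis or at infinity. Hence $U$ is a constant unitary matrix.

The antiunitary map $J':=JU$ satisfies $J'Q(z)=Q(\bar z)J$. Applying this twice gives
\[
J'^2Q(z)=J'Q(\bar z)J=Q(z)J^2=-Q(z),
\]
and so $J'^2=-I$. For any antiunitary map with this property, $J'e$ is orthogonal to $e$ and the orthogonal complement of $\{e,J'e\}$ is invariant. By induction, there is an orthonormal basis of the form $e_1,J'e_1,\dots,e_n,J'e_n$. Mapping it onto a basis of the same kind for $J$, we obtain a unitary matrix $U_1$ with $U_1J'=JU_1$. Then $U_1Q(\bar z)J=JU_1Q(z)$, so $U_1Q$ is a quaternionic factor with the required properties.
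\end{proof}

\begin{theorem}\label{Real}
A form $F$ of degree $2n$ is the Kippenhahn polynomial of a matrix $T\in M_n(\HH)$ if and only if it is admissible.
\end{theorem}
\begin{proof}
The form $F_T$ is hyperbolic because $L(x,y)$ is Hermitian. For real $t,x,y$, Lemma~\ref{Chi} gives
\[
F_T(t,x,iy)=\det\chi\Bigl(tI-x\,\frac{T+T^*}{2}-y\,\frac{T-T^*}{2}\Bigr)\geq0.
\]

Conversely, let $F$ be admissible and set $G(t,x,y):=F(t,x,iy)$. This is a nonnegative monic form, and $P(t,z):=G(t,1,z)$ has only real roots in $t$ for $z\in i\R$. Choose $C$ as in Lemma~\ref{Comp}, then $A$ as in Lemma~\ref{Symm}, and then a quaternionic factorization $A=Q^\sharp Q$ as in Lemma~\ref{QSF}. The rational function
\[
M:=QCQ^{-1}
\]
is quaternionic and has the characteristic polynomial $P$. From $AC=C^\sharp A$ we obtain
\[
M^\sharp=(Q^\sharp)^{-1}C^\sharp AQ^{-1}=(Q^\sharp)^{-1}ACQ^{-1}=M.
\]
Since $M$ is holomorphic for $\Re z>0$, it is therefore also holomorphic for $\Re z<0$.

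At each point $z\in i\R$ where $M$ is finite, $M(z)$ is Hermitian, so its norm is the largest modulus of a root of $F(\cdot,1,iz)$. As $F$ is monic and homogeneous, this gives
\[
\|M(z)\|\leq c\,(1+|z|)
\]
with a constant $c$. Hence $M$ has no poles on the imaginary axis either. It is a polynomial, and the same estimate shows that $M(z)=M_0+zM_1$.

The relation $M^\sharp=M$ means that $M_0^*=M_0$ and $M_1^*=-M_1$. Both matrices commute with $J$ because $M$ is quaternionic. By Lemma~\ref{Chi}, there is $T\in M_n(\HH)$ with $\chi(T)=M_0+M_1$. Then $H=M_0$ and $iK=M_1$, so
\[
F_T(t,1,iz)=\det(tI-M_0-zM_1)=P(t,z)=F(t,1,iz).
\]
Both forms have degree $2n$, and hence $F_T=F$.
\end{proof}

Theorems~\ref{Bild} and~\ref{Real} together parametrize the numerical ranges in each dimension.

\begin{corollary}
A subset of $\C^+$ is the upper bild of a quaternionic $n\times n$ matrix if and only if it is given by \eqref{Ineq}, where $\lambda_1(x,y)\geq\lambda_2(x,y)$ are the two largest roots of $F(\cdot,x,y)$ for an admissible form $F$ of degree $2n$.
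\end{corollary}

\section{The possible shapes of the upper bild}

The last corollary still involves an unknown form. We now show that a single form, which can be read off from the set, decides the question. The upper bilds of $1\times1$ matrices are the points of $\C^+$, and all other upper bilds meet the real axis by Corollary~\ref{RealPts}. We therefore fix a compact convex set $\Omega\subset\C^+$ with $\Omega\cap\R=[\xi_-,\xi_+]\neq\emptyset$. We write $h:=h_\Omega$ and
\[
h_0(x):=\max\{x\xi_-,x\xi_+\},\qquad\Gamma:=\{(h(x,y),x,\pm y):x,y\in\R\}.
\]
We always have $h(x,y)\geq h_0(x)$. The inequality is strict exactly when the supporting line with outer normal $(x,y)$ misses $\Omega\cap\R$.

\begin{lemma}\label{Ideal}
If a nonzero real polynomial vanishes on $\Gamma$, then the ideal of all such polynomials is generated by a squarefree form.
\end{lemma}
\begin{proof}
We first note the following fact:
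\begin{itemize}
\item[$(*)$] if an irreducible polynomial $q$ and a polynomial $g$ both vanish on the graph of a function $t=\varphi(x,y)$ over a nonempty open set, then $q$ divides $g$.
\end{itemize}
Indeed, $q$ must depend on $t$. If it did not divide $g$, then the resultant of $q$ and $g$ with respect to $t$ would be a nonzero polynomial in $x,y$ that vanishes on an open set.

The set $\Gamma$ is the union of the graphs of the two continuous functions $h(x,\pm y)$. Let $g\neq0$ vanish on $\Gamma$, and let $f$ be the product of those distinct irreducible factors of $g$ that vanish on one of these graphs over some nonempty open set. Fix one of the graphs. Every nonempty open subset of $\R^2$ is covered by the finitely many relatively closed sets over which the factors of $g$ vanish on this graph, and one of these sets has an interior point. Thus $f$ vanishes on a dense subset of $\Gamma$ and hence on $\Gamma$. By $(*)$, it divides every polynomial that vanishes on $\Gamma$. Finally, $\Gamma$ is a cone, so the ideal and its generator $f$ are homogeneous.
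\end{proof}

We call this generator $f$ the \emph{dual form} of $\Omega$. It is unique up to a constant factor. Assume that it can be chosen hyperbolic. Since $f(t,x,-y)$ is then another monic generator, $f$ is even in $y$. Hence $g(t,x,y):=f(t,x,iy)$ is a squarefree monic form with real coefficients. Let $g_1$ be the product of those irreducible factors of $g$ that change sign on $\R^3$. The substitution $y\mapsto-y$ permutes these factors, so $g_1$ is even in $y$. Thus $f_1(t,x,y):=g_1(t,x,iy)$ is a real factor of $f$.

\begin{definition}
If $\Omega$ has a hyperbolic dual form $f$, we set $F_\Omega:=ff_1$.
\end{definition}

\begin{lemma}\label{Minimal}
If $\Omega$ has a hyperbolic dual form, then $F_\Omega$ is admissible and vanishes on $\Gamma$. If some admissible form $F$ vanishes on $\Gamma$, then $\Omega$ has a hyperbolic dual form and $F_\Omega$ divides $F$.
\end{lemma}
\begin{proof}
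The form $F_\Omega$ is a product of hyperbolic forms and a multiple of $f$. Moreover, $F_\Omega(t,x,iy)=(g/g_1)g_1^2$. This is nonnegative, because the irreducible factors of $g/g_1$ are monic and do not change sign.

If $F$ is admissible and vanishes on $\Gamma$, then the dual form $f$ exists and divides $F$, so it can be chosen hyperbolic. The form $g$ divides the nonnegative form $F(t,x,iy)$. By Lemma~\ref{Odd}, every irreducible factor of $g_1$ occurs there with even multiplicity. As $g$ is squarefree, $gg_1$ divides $F(t,x,iy)$, and so $F_\Omega$ divides $F$.
\end{proof}

\begin{theorem}\label{Shape}
A compact convex set $\Omega\subset\C^+$ that meets the real axis is the upper bild of a quaternionic matrix if and only if it has a hyperbolic dual form and the following conditions hold for all $x,y\in\R$.
\begin{enumerate}[(i)]
\item If $y\geq0$, then no root of $F_\Omega(\cdot,x,y)$ exceeds $h(x,y)$.
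\item If $y<0$ and $h(x,y)>h_0(x)$, then at most one root of $F_\Omega(\cdot,x,y)$, counted with multiplicity, exceeds $h(x,y)$.
\end{enumerate}
In this case $\Omega$ is the upper bild of a matrix of size $\frac12\deg F_\Omega$, and of no matrix of size less than $\frac12\deg F_\Omega-2$.
\end{theorem}
\begin{proof}
Assume first that $\Omega=B^+(T)$ with $T\in M_n(\HH)$. For $y\geq0$ we have $h(x,y)=\lambda_1(x,y)$ by Theorem~\ref{Bild}. Let $y<0$ and $h(x,y)>h_0(x)$. A point $\xi+i\eta\in\Omega$ at which $h(x,y)$ is attained then has $\eta>0$, so
\[
\lambda_2(x,s)\geq x\xi-s\eta>h(x,y)\qquad\text{for }0\leq s<|y|.
\]
The minimum in \eqref{Supp} is therefore attained at $s=|y|$, and $h(x,y)=\lambda_2(x,y)$ by \eqref{Sym}. In all remaining cases $h(x,y)=h_0(x)$. Hence the admissible form
\[
F:=F_T\cdot(t-\xi_-x)^2(t-\xi_+x)^2
\]
vanishes on $\Gamma$. Its roots are the $\lambda_k(x,y)$ and the numbers $x\xi_\pm\leq h(x,y)$, so it satisfies (i) and (ii) in place of $F_\Omega$. By Lemma~\ref{Minimal}, the set $\Omega$ has a hyperbolic dual form and $F_\Omega$ divides $F$. Thus (i) and (ii) hold, and $\deg F_\Omega\leq2n+4$.

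Conversely, assume that the conditions hold. By Lemma~\ref{Minimal} and Theorem~\ref{Real}, there is a matrix $T$ of size $\frac12\deg F_\Omega$ with $F_T=F_\Omega$. We show that $h_T=h$. Since $F_\Omega$ vanishes on $\Gamma$, the number $h(x,y)$ is always an eigenvalue of $L(x,y)$. By (i), we therefore have $h(x,y)=\lambda_1(x,y)=h_T(x,y)$ for $y\geq0$.

Next we claim that
\begin{equation}\label{Below}
h(x,-s)\leq\lambda_2(x,s)\qquad\text{for all }x\in\R,\ s\geq0.
\end{equation}
Otherwise $h(x,-s)=\lambda_1(x,s)>\lambda_2(x,s)$, because $h(x,-s)$ is an eigenvalue of $L(x,s)$. Adding the two inequalities \eqref{Inter} for a unit eigenvector of $L(x,0)$ that belongs to $\lambda_1(x,0)$, we get $\lambda_1(x,s)+\lambda_2(x,s)\geq2\lambda_1(x,0)$. Hence
\[
h(x,-s)=\lambda_1(x,s)>\lambda_1(x,0)=h(x,0).
\]
This is impossible, since $h$ is nondecreasing in its second variable.

Let now $y>0$. For $0\leq s\leq y$, we have $h(x,-y)\leq h(x,-s)\leq\lambda_2(x,s)$ by \eqref{Below}. Thus $h(x,-y)\leq h_T(x,-y)$ by \eqref{Supp}. For the reverse inequality we need one $s\in[0,y]$ with $\lambda_2(x,s)\leq h(x,-y)$. If $h(x,-y)>h_0(x)$, then $s=y$ has this property by (ii). Otherwise, let $s$ be the smallest number in $[0,y]$ with $h(x,-s)=h_0(x)$. If $s=0$, then $\lambda_2(x,0)=h(x,0)=h_0(x)$. If $s>0$, then (ii) gives $\lambda_2(x,s')\leq h(x,-s')$ for $0<s'<s$, and $\lambda_2(x,s)\leq h_0(x)$ follows by continuity. In both cases $\lambda_2(x,s)\leq h_0(x)=h(x,-y)$.

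Altogether $h_T=h$. Both sets are compact and convex, so $B^+(T)=\Omega$.
\end{proof}

\begin{example}
We show that the general case cannot be reduced to matrices with complex entries, even if the size is allowed to grow. Consider
\[
F:=(t^2-x^2-2y^2)^2-y^2(x^2+y^2).
\]
On the circle $x^2+y^2=1$, its roots are $\pm t_+$ and $\pm t_-$ with $t_\pm:=\sqrt{1+y^2\pm y}>0$, so $F$ is hyperbolic. Moreover,
\[
F(t,x,iy)=(t^2-x^2+2y^2)^2+y^2(x^2-y^2).
\]
This is clearly nonnegative if $|x|\geq|y|$. If $|x|<|y|$, then the first term is at least $y^4$ and the second one is at least $-y^4$. By Theorem~\ref{Real}, we have $F=F_T$ for some $T\in M_2(\HH)$.

The form $F$ is irreducible. It has no linear factor, because none of its roots vanishes on the circle. By analyticity, some irreducible factor vanishes on the whole branch $t=t_+$, and by homogeneity it also vanishes on $t=-t_-$. If this factor were quadratic, then $t_+-t_-=2y/(t_++t_-)$ would be the restriction of a linear form, and $t_++t_-$ would be constant. But this sum equals $2$ for $y=0$ and $\sqrt3+1$ for $y=1$.

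Suppose that $B^+(T')=B^+(T)$ for a matrix $T'$ with complex entries. Since $\chi(T')=T'\oplus\overline{T'}$, we have $F_{T'}(t,x,y)=\varphi(t,x,y)\varphi(t,x,-y)$ for a form $\varphi$. By \eqref{Supp}, the matrices $T$ and $T'$ have the same function $\lambda_1$, so $F$ divides $F_{T'}$ by $(*)$. As $F$ is irreducible and even in $y$, even $F^2$ divides $F_{T'}$. Hence $\lambda_2=\lambda_1$ for $T'$. For $T$, on the other hand, we have
\[
\lambda_1(1,s)^2=1+2s^2+s\sqrt{1+s^2},\qquad\lambda_2(1,s)^2=1+2s^2-s\sqrt{1+s^2},\qquad s\geq0.
\]
By Corollary~\ref{RealPts}, the largest real point of $W(T')$ is $1$, while that of $W(T)$ is less than $1$. This is a contradiction.
\end{example}

\begin{example}
We finally show that nonnegativity restricts the shapes and not only the forms. The arc
\[
\zeta(\theta):=\tfrac14\bigl(3e^{i\theta}-e^{3i\theta}\bigr),\qquad0\leq\theta\leq\pi,
\]
is the upper half of a nephroid with cusps at $\pm\frac12$. Since $\zeta'(\theta)=\frac32\sin\theta\,e^{2i\theta}$, this arc and the segment $[-\frac12,\frac12]$ bound a convex set $\Omega\subset\C^+$. The outer normal at $\zeta(\theta)$ is $(x,y)=(\sin2\theta,-\cos2\theta)$, and
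\[
h(x,y)=\sin\theta=\sqrt{(1+y)/2}.
\]
Consider the form
\[
f:=t^4-t^2(x^2+y^2)+\tfrac14x^2(x^2+y^2).
\]
On the circle $x^2+y^2=1$, its roots are $\pm\sqrt{(1+y)/2}$ and $\pm\sqrt{(1-y)/2}$. All of them lie on the real cone over the analytic curve $(\sin\theta,\sin2\theta,-\cos2\theta)$, $\theta\in\R$. A nonzero complex homogeneous polynomial that vanishes on an arc of this curve thus has degree at least $4$. Hence $f$ is irreducible over $\C$, and it is the dual form of $\Omega$.

The form $f$ has all the properties that \eqref{Sym} and Theorem~\ref{Bild} suggest. It is hyperbolic and even in $y$, and $f(t,x,0)=(t^2-x^2/2)^2$ is a square. Moreover, $h(x,y)$ is its largest root for $y\geq0$ and its second largest root for $y\leq0$. However,
\[
f(0,1,iy)=\tfrac14(1-y^2)
\]
changes sign, so $F_\Omega=f^2$. For a unit vector $(x,y)$ near $(1,0)$ with $y<0$, we have $h(x,y)>\frac12\geq h_0(x)$, and $F_\Omega(\cdot,x,y)$ has the double root $\sqrt{(1-y)/2}>h(x,y)$. Condition (ii) of Theorem~\ref{Shape} fails, so $\Omega$ is not the upper bild of a quaternionic matrix of any size.
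\end{example}

\begin{thebibliography}{99}

\bibitem{AY} Y.-H. Au-Yeung, On the convexity of numerical range in quaternionic Hilbert spaces, \emph{Linear Multilinear Algebra} 16 (1984), 93--100.

\bibitem{Car} L. Carvalho, On the convexity of the upper bild, arXiv:2610.18096.

\bibitem{CDMbridge} L. Carvalho, C. Diogo and S. Mendes, A bridge between quaternionic and complex numerical ranges, arXiv:1904.02757.

\bibitem{CDMnil} L. Carvalho, C. Diogo and S. Mendes, On the convexity and circularity of the numerical range of nilpotent quaternionic matrices, \emph{New York J. Math.} 25 (2019), 1385--1404.

\bibitem{CDMcomplex} L. Carvalho, C. Diogo and S. Mendes, Quaternionic numerical range of complex matrices, arXiv:2008.02850.

\bibitem{CDMS} L. Carvalho, C. Diogo and S. Mendes, S-spectrum and numerical range of a quaternionic operator, arXiv:2210.05535.

\bibitem{GKVW} A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov and H. J. Woerdeman, Stable and real-zero polynomials in two variables, \emph{Multidimens. Syst. Signal Process.} 27 (2016), 1--26.

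\bibitem{Han} C. Hanselka, Characteristic polynomials of symmetric matrices over the univariate polynomial ring, \emph{J. Algebra} 487 (2017), 340--356.

\bibitem{HS} J. W. Helton and I. M. Spitkovsky, The possible shapes of numerical ranges, \emph{Oper. Matrices} 6 (2012), 607--611.

\bibitem{HV} J. W. Helton and V. Vinnikov, Linear matrix inequality representation of sets, \emph{Comm. Pure Appl. Math.} 60 (2007), 654--674.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Kip} R. Kippenhahn, \"Uber den Wertevorrat einer Matrix, \emph{Math. Nachr.} 6 (1951), 193--228. English translation: \emph{Linear Multilinear Algebra} 56 (2008), 185--225.

\bibitem{Kumar} P. Santhosh Kumar, A note on convexity of sections of quaternionic numerical range, arXiv:1811.04585.

\bibitem{Lam} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, American Mathematical Society, 2005.

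\bibitem{LPR} A. S. Lewis, P. A. Parrilo and M. V. Ramana, The Lax conjecture is true, \emph{Proc. Amer. Math. Soc.} 133 (2005), 2495--2499.

\bibitem{LS} C.-K. Li and N.-S. Sze, Canonical forms, higher rank numerical ranges, totally isotropic subspaces, and matrix equations, \emph{Proc. Amer. Math. Soc.} 136 (2008), 3013--3023.

\bibitem{Qiu} L. Qiu, B. Bernhardsson, A. Rantzer, E. J. Davison, P. M. Young and J. C. Doyle, A formula for computation of the real stability radius, \emph{Automatica} 31 (1995), 879--890.

\bibitem{RR} M. Rosenblum and J. Rovnyak, \emph{Hardy Classes and Operator Theory}, Oxford University Press, 1985.

\bibitem{ST} W. So and R. C. Thompson, Convexity of the upper complex plane part of the numerical range of a quaternionic matrix, \emph{Linear Multilinear Algebra} 41 (1996), 303--365.

\bibitem{STZ} W. So, R. C. Thompson and F. Zhang, The numerical range of normal matrices with quaternion entries, \emph{Linear Multilinear Algebra} 37 (1994), 175--195.

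\bibitem{Tho} R. C. Thompson, The upper numerical range of a quaternionic matrix is not a complex numerical range, \emph{Linear Algebra Appl.} 254 (1997), 19--28.

\bibitem{Witt} E. Witt, Zerlegung reeller algebraischer Funktionen in Quadrate. Schiefk\"orper \"uber reellem Funktionenk\"orper, \emph{J. Reine Angew. Math.} 171 (1934), 4--11.

\bibitem{Youla} D. C. Youla, On the factorization of rational matrices, \emph{IRE Trans. Inform. Theory} 7 (1961), 172--189.

\bibitem{Zha} F. Zhang, Quaternions and matrices of quaternions, \emph{Linear Algebra Appl.} 251 (1997), 21--57.

\end{thebibliography}

\end{document}
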